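\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtD}{\widetilde{D}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Cobordisms between symplectic fibrations of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study connected cobordisms between symplectic fibrations over the circle
with fibres of any dimension. Uniruled projective fibres are rigid, whereas
tori, hyperk\"ahler manifolds and projective hypersurfaces of high degree
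all give rise to the same cobordism class.
\end{abstract}

\subjclass[2020]{53D35; 53D20, 53D45, 57R17, 57R90}

\maketitle

\section{Introduction}
In \cite{geze17} Geiges and Zehmisch determined which symplectic surface
bundles over the circle can be joined by a connected symplectic
$4$-manifold. A sphere bundle can only be joined to sphere bundles of the same
fibre area, while the bundles of positive genus form a single class. They
suggested looking at higher dimensions and at more general boundaries.
We take up both suggestions: cobordisms between circle bundles
will be our means of joining fibrations of higher dimension.

\begin{defn}
An \textbf{odd-symplectic manifold} $(V,\omega)$ is a closed, connected,
oriented $(2n+1)$-manifold with a closed $2$-form of rank~$2n$. It is a
\textbf{symplectic fibration} if $V$ fibres over $S^1$ with connected fibres
on which $\omega$ is symplectic. A \textbf{cobordism} from $(V^0,\omega^0)$ to
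$(V^1,\omega^1)$ is a compact, connected symplectic manifold $(W,\Omega)$
with oriented boundary $V^1\sqcup-V^0$ and $\Omega|_{TV^i}=\omega^i$.
If one exists, we write $V^0\prec V^1$.
\end{defn}

We begin with rigidity. For a closed, connected symplectic manifold
$(F,\omega)$, a real number $a>0$ and an integer $k\geq1$, consider the sum
of genus zero Gromov--Witten invariants
\[ N_F(a,k)=\sum_{\omega(A)=a,\;c_1(A)=k+1}
\mathrm{GW}^F_{A,2}\bigl(\mathrm{pt},[\omega]^k\bigr).\]
If $N_F\neq0$, then $F$ is symplectically uniruled in the sense
of~\cite{hlr08}. Throughout, projective manifolds are connected and carry an
arbitrary K\"ahler form.

\begin{thm}
\label{thm:non-ex}
Suppose the boundary of a compact, connected symplectic manifold consists of
symplectic fibrations, and let $F,F'$ be fibres of two of them. Then
$N_F=N_{F'}$. In particular, if $F$ is a uniruled projective manifold, then
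$F'$ is symplectically uniruled. If $F'$ is projective as well, it is uniruled,
and the least area of a covering family of rational curves is the same for $F$
and~$F'$.
\end{thm}

For the existence results we call a symplectic fibration $V$
\emph{bounding} if each of $V$ and $-V$ is the boundary of a compact
symplectic manifold. In dimension three this is automatic by a theorem of
Eliashberg~\cite{elia04}. In any dimension it holds if the holonomy is a product
of commutators of symplectomorphisms, for then $\pm V$ bounds a flat bundle over
a surface. This covers all Hamiltonian holonomies~\cite{bany78}.
Our main result is the following; here $d_2=4$, and $d_n=3\cdot2^{n-1}$ for
$n\geq3$.

\begin{thm}
\label{thm:ex}
Let $n\geq2$. Any two bounding symplectic fibrations of dimension $2n+1$
are cobordant if their fibres belong to the following list:
\begin{itemize}
\item[(a)] K\"ahler tori, and K\"ahler manifolds with a non-degenerate
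holomorphic $2$-form;
\item[(b)] products $X\times T^4$ with the standard symplectic $4$-torus, where
the symplectic class of $X$ is a sum of products of classes in $H^1(X;\R)$, or
where $X$ is projective with generically finite Albanese map;
\item[(c)] projective manifolds birational to a projective manifold in~(a);
\item[(d)] connected regular fibres of a holomorphic map from a projective
manifold onto a curve, provided some other fibre has a component birational to a
projective manifold in~(a);
\item[(e)] transverse intersections of a projective manifold
$X\subset\CP^N$ of complex dimension $n+1$ with a hypersurface of degree at
least~$d_n$;
\item[(f)] K\"ahler manifolds that map holomorphically onto a curve of positive
genus, with a regular fibre that is a curve of positive genus (for $n=2$) or
belongs to the list for $n-1$.
\end{itemize}
\end{thm}

The two fibres may come from different items. For instance, there is a
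cobordism from $T^4\times S^1$ to $K3\times S^1$. The construction in
\cite{geze17} starts from homologically essential loops in the fibre, so it
cannot reach simply connected fibres.

For uniruled fibres of dimension four we have a classification. By a
\emph{ruled} manifold we mean a symplectic $S^2$-bundle over a surface, or a
blow-up of one. The \emph{rational} manifolds are $\CP^2$ and the ruled
manifolds over~$S^2$.

\begin{thm}
\label{thm:five}
Let $V,V'$ be bounding symplectic fibrations of dimension five with
fibres $F,F'$.

(a) If $F$ is rational, then $V$ and $V'$ are cobordant if and only if $F$ and
$F'$ are symplectomorphic.

(b) If $F$ is ruled over a surface of positive genus, then $V$ and $V'$ are
cobordant if and only if the same holds for $F'$, and the spheres of the two
rulings have equal area.

The `only if' statements hold without the assumption that $V,V'$ be bounding.
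\end{thm}

A loop of smooth hypersurfaces of degree $d$ in $\CP^{n+1}$ sweeps out a
symplectic fibration, with $2$-form induced by the Fubini--Study form.
We call it a \emph{hypersurface fibration} of degree~$d$.

\begin{cor}
\label{cor:hyp}
Consider two hypersurface fibrations of dimension $2n+1\geq5$ and degrees $d,d'$.
If $d\leq n+1$, they are cobordant if and only if $d=d'$. If
$d,d'\geq d_n$, they are cobordant. In dimension five, therefore, there are
exactly four classes: $d=1$, $d=2$, $d=3$ and $d\geq4$.
\end{cor}

Theorem~\ref{thm:ex} rests on a property of the manifolds in (a)--(c) that may
be of independent interest. \emph{Every} circle bundle over them is
cobordant to a convex contact boundary. In particular, the Boothby--Wang bundles
over $K3$ surfaces and abelian varieties of complex dimension at least two occur
in connected symplectic manifolds with disconnected convex boundary.
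Manifolds with such a boundary were constructed in all dimensions, by other
means, in~\cite{mnw13}.

Our cobordisms between circle bundles are built from Hamiltonian circle actions.
The idea of moving the reduced form through a non-convex symplectic cone and
turning it at fixed submanifolds goes back to McDuff's example~\cite{mcdu88};
see also Karshon~\cite{kars96}, Lin~\cite{lin08} and Tolman~\cite{tolm17}.
We add the observation that Donaldson's divisors allow one to steer such a
path, together with the resulting birational invariance.
Theorem~\ref{thm:non-ex} uses familiar methods. It is close to the work of Li and
Ruan \cite{liru} on uniruled divisors in closed manifolds, and to that of Gironella
and Yu \cite{giyu} on confoliated boundaries with a leaf $S^2\times X$.

\begin{rem}
The full analogue of the classification in \cite{geze17} would say that any two
fibrations with non-uniruled fibres are cobordant. We neither prove nor disprove
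this. First, our list misses Enriques surfaces and quintic threefolds, among
others. Secondly, we do not decide whether every symplectic fibration is
bounding, which is \cite[Question~5.1]{aeo}; see also~\cite{fmm}.
\end{rem}

\section{Proof of Theorem~\ref{thm:non-ex}}
We use Gromov--Witten invariants defined by a virtual fundamental
class~\cite{fuon99}. This class depends only on a neighbourhood of the
(compact) moduli space in question, it is invariant in compact
$1$-parameter families, and it is the usual fundamental class if the moduli
space is regular.

\subsection{Spheres through a point}
Let $(W,\Omega)$ be the given manifold. A boundary component $(V,\omega)$, with
fibration $\theta\co V\to\R/\Z$ suitably oriented, has a collar
$(-\eps,0]\times V$ on which $\Omega=\omega+\rmd s\wedge\rmd\theta$. Extend it to
$(-\eps,\infty)\times V$. Let $R$ be the vector field in $\ker\omega$ with
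$\rmd\theta(R)=1$. Choose a tame almost complex structure $J$ that on each collar
preserves the tangent spaces of the fibres and sends $\partial_s$ to~$R$. The
flows of $\partial_s$ and $R$ identify a neighbourhood of $F$ with
$F\times D^2$. We take $J$ to be a product there, and likewise near~$F'$.

The map $s+\rmi\theta$ from a collar to $\C/\rmi\Z$ is holomorphic. If a
holomorphic sphere meets the collar, $s$ attains a maximum on it, and by the open
mapping theorem the sphere lies in a level set of $s+\rmi\theta$. So each
stable map either lies in such a level set or avoids the collars.

Let $\mathcal{M}_p$ be the space of stable maps of genus zero, area $a$ and Chern
number $k+1$, with two marked points, the first of which is mapped to~$p$. Write
$\ev$ for the evaluation at the second. As $p$ moves along a path from $F$ to
$F'$, these maps stay in a compact set. By Gromov compactness, the integral of
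$\ev^*\Omega^k$ over the virtual class of $\mathcal{M}_p$ is defined and takes the
same value at both ends of the path.

For $p\in F$, all maps in $\mathcal{M}_p$ lie in~$F$. The normal part of the
linearised problem is the standard $\bar\partial$-operator on functions vanishing
at the first marked point, which is invertible in genus zero. Thus
obstruction spaces may be chosen tangent to the factor~$F$, and the virtual class
is the one computed in~$F$, cf.\ \cite[Proposition~2.10]{liru}. Hence the integral
equals $N_F(a,k)$. At the other end it equals $N_{F'}(a,k)$.

\subsection{Projective fibres}
For $F$ projective, let $a(F)$ be the least $a$ such that every point lies on a
rational curve of area at most~$a$, with $a(F)=\infty$ if $F$ is not uniruled.
The remaining assertions of Theorem~\ref{thm:non-ex} follow from the next lemma.
The argument is due to Koll\'ar and Ruan, cf.~\cite{hlr08}.

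\begin{lem}
\label{lem:KR}
We have $N_F(a,k)=0$ for $a<a(F)$. If $a(F)$ is finite, then $N_F(a(F),k)>0$ for
some~$k$.
\end{lem}

\begin{proof}
For $a<a(F)$, some point lies on no stable curve of area~$a$. Now let $a=a(F)$.
By \cite[Theorem~II.3.11]{koll96} there is a point $p$ such that every rational
curve $u$ through $p$ is free, i.e.\ $u^*TF$ is globally generated. The
deformations of a free curve cover a dense subset of~$F$, so by compactness its
area is at least~$a$. A stable map of area $a$ through $p$ therefore has a single
non-constant component, which is simple and free. It follows that
$\mathcal{M}_p$ is regular and a compact complex manifold of dimension~$k$. It
is non-empty for some $k\geq1$.

The fibres of $\ev$ over points $q\neq p$ are finite. Otherwise a family of
rational curves through $p$ and $q$ would break \cite[Section~II.5]{koll96},
producing a curve of smaller area through~$p$. Hence $\ev^*\omega^k$ has positive
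integral over each component of~$\mathcal{M}_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex} (a)--(c)}
\label{section:flex}
\subsection{Circle bundles and divisors}
By the neighbourhood theorem for hypersurfaces, cobordisms can be glued, so
the relation $\prec$ is transitive.

Let $(D,\omega)$ be a closed, connected symplectic $2n$-manifold and
$e\in H^2(D;\Z)$. We write $P(D,\omega,e)$, or $P(\omega,e)$, for the principal
$\R/\Z$-bundle over $D$ with first Chern class~$-e$. Thus, for a connection
form~$\alpha$, the form $\rmd\alpha$ descends to a representative of~$e$.
We suppress pull-backs from the notation. With the $2$-form $\omega$ and the
orientation $\alpha\wedge\omega^n$, the bundle is an odd-symplectic manifold, and
$-P(\omega,e)\cong P(\omega,-e)$. By Moser's theorem it does not change when
$\omega$ moves through cohomologous symplectic forms.

A \emph{divisor} is a closed symplectic submanifold of codimension two. Its
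\emph{class} is the integral cohomology class defined by its symplectic
coorientation. A connected divisor $(D,\omega)$ with normal bundle $\nu$ has a
punctured neighbourhood
\[ \bigl((0,\eps)\times P(\omega,-c_1(\nu)),\,\omega+\rmd(s\alpha)\bigr).\]
We \emph{open up} the ambient manifold along $D$ by replacing $D$ with the level
$s=0$. This creates a boundary component $P(\omega,c_1(\nu))$; the inverse
operation is the symplectic cut~\cite{lerm95}. In particular, two disjoint,
connected divisors in a closed, connected symplectic manifold yield
\begin{equation}
\label{eqn:open}
P(D_0,\omega_0,-c_1(\nu_0))\prec P(D_1,\omega_1,c_1(\nu_1)).
\end{equation}

Write $F\sim F'$ if $P(F,\omega,0)\prec P(F',\omega',0)$. This is an equivalence
relation, since a trivial fibration is isomorphic to its negative. If $V$ is
bounding with fibre~$F$, open up the two fillings along a copy of $F$ in the
collar. This gives $V\prec P(F,\omega,0)\prec V$. So for Theorem~\ref{thm:ex} it
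suffices to show that $F\sim T^{2n}$ for each $F$ in the list.

\begin{defn}
An odd-symplectic manifold $V$ is \textbf{good} if $V\prec(M,\rmd\alpha)$ for
some manifold $M$ with a positive contact form~$\alpha$. We call $(D,\omega)$
\textbf{flexible} if $P(D,\omega,e)$ is good for every $e\in H^2(D;\Z)$.
\end{defn}

Both properties are invariant under scaling the $2$-form by a positive constant.

\begin{lem}
\label{lem:join}
If $P(F,\omega,0)$ and $P(F',\omega',0)$ are good and of the same dimension, then
$F\sim F'$.
\end{lem}

\begin{proof}
Join the convex ends of the two cobordisms by a Weinstein
$1$-handle~\cite{wein91}. By a theorem of Conway--Etnyre \cite{coet20} and
Lazarev~\cite{laza20}, every closed, cooriented contact manifold is the concave
boundary of a compact symplectic manifold. Scale such a cap and glue it to the
convex end. The remaining boundary consists of the two trivial fibrations.
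\end{proof}

We are going to show that all manifolds in (a)--(c), and in particular $T^{2n}$,
are flexible. By Lemma~\ref{lem:join} this proves these cases of the theorem.

\subsection{Polygons}
A \emph{polygon} is a continuous path $\omega_s$, $s\in[0,T]$, of symplectic forms
on~$D$, together with times $0=s_0<\dots<s_{m+1}=T$ and classes
$e_0,\ldots,e_m\in H^2(D;\Z)$, subject to two conditions:
\begin{itemize}
\item[(i)] on $[s_j,s_{j+1}]$ the path is smooth, and $\dot\omega_s$
represents~$e_j$;
\item[(ii)] for $1\leq j\leq m$, the difference $e_{j-1}-e_j$ is the class of a
divisor in $(D,\omega_{s_j})$.
\end{itemize}

\begin{lem}
\label{lem:polygon}
Given a polygon, we have $P(\omega_0,e_0)\prec P(\omega_T,e_m)$.
\end{lem}

\begin{proof}
Along an edge, choose a smooth family of connection forms with
$\rmd\alpha_s=\dot\omega_s$. Then $\omega_s+\rmd s\wedge\alpha_s$ is a symplectic
form on the product of an interval with the circle bundle. This gives a cobordism
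over any part of an edge.

Now consider a vertex. Put $\omega=\omega_{s_j}$ and $e=e_{j-1}$, and let $C$ be
the divisor in~(ii), of class~$c$. On a tubular neighbourhood of $C$ we have
$\omega=\omega_C+\rmd(r\gamma)$, where $r\in[0,r_0)$ is the area coordinate in the
normal discs and $\gamma$ is a connection form. Let $\chi(r)$ equal $1$ near $0$
and $0$ near~$r_0$. The Thom form $\tau=-\rmd(\chi\gamma)$ represents~$c$. Choose a
connection form $\alpha$ on $P=P(\omega,e)$ that over this neighbourhood is pulled
back from~$C$, and put $\sigma=\rmd\alpha$.

For small $\eps>0$, equip $[-\eps,\eps]\times P$ with the symplectic form
$\omega+\rmd(s\alpha)$, and collapse the circles at $s=\eps$. We obtain a divisor
$(D,\omega+\eps\sigma)$ with normal Chern class~$e$. A neighbourhood of its
submanifold $C$ is modelled on a sum of two line bundles, with area coordinates $r$
and $\eps-s$. Blow up $C$ by making a symplectic cut at $r+(\eps-s)=\eps$.
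The proper transform of $D$ has normal Chern class $e-c$. It is the set
$\{s=\eps,\,r\geq\eps\}$ with the circles at $r=\eps$ collapsed, and the radial map
$r\mapsto r+\eps\chi(r)$ identifies $(D,\omega+\eps(\sigma-\tau))$ with it.
Opening up, we find
\[ P(\omega-\eps\sigma,e)\prec P(\omega+\eps(\sigma-\tau),e-c).\]
The two forms here are cohomologous to $\omega_{s_j-\eps}$ and
$\omega_{s_j+\eps}$, respectively, and all four are close to~$\omega$. By Moser's
theorem this cobordism fits between those over the adjacent edges.
\end{proof}

\subsection{Steering}
Let $S(\omega)\subset H^2(D;\Z)$ be the monoid generated by the classes of divisors
in $(D,\omega)$. Let $K(\omega)\subset H^2(D;\R)$ be the convex cone they span,
and $\Gamma(\omega)$ its interior.

We need the following theorem of Donaldson \cite{dona96}, as extended by
Auroux~\cite{auro97}. Let $L$ be a complex line bundle whose Chern class is
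represented by a symplectic form, $J$ an almost complex structure compatible with
that form, and $L'$ any complex line bundle. Then for large $k$ the class
$c_1(L^k\otimes L')$ is that of a divisor whose tangent spaces are $J$-complex
up to an error $O(k^{-1/2})$. Notice that for large $k$ this is also a divisor, of
the same class, for any given symplectic form taming~$J$.

\begin{lem}
\label{lem:cone}
(i) We have $[\omega]\in\Gamma(\omega)$.

(ii) Each $x\in\Gamma(\omega)$ can be written as $\sum x_ic_i$, with all $x_i>0$
and finitely many classes of divisors $c_i$ that generate the group $H^2(D;\Z)$.
The condition $x\in\Gamma(\omega)$ is open in the pair $(x,\omega)$.

(iii) If $y_k\in H^2(D;\Z)$ and $y_k/k\to x\in\Gamma(\omega)$, then
$y_k\in S(\omega)$ for large~$k$.
\end{lem}

\begin{proof}
Every rational symplectic form near $\omega$ has a compatible $J$ tamed
by~$\omega$. So all rational classes near $[\omega]$ lie in $K(\omega)$, which
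gives~(i). By varying $L'$ we find finitely many classes of divisors that generate
$H^2(D;\Z)$. Subtracting a small multiple of their sum from $x$ leaves an element
of $K(\omega)$. This gives the expression in~(ii). Openness follows because
finitely many divisors remain symplectic for nearby forms. For~(iii), observe that
$y_k-\sum\lfloor kx_i\rfloor c_i$ is of size $o(k)$, and hence an integral
combination of the $c_i$ with coefficients $o(k)$.
\end{proof}

The next lemma says that by turning many times in quick succession one can
overcome any initial velocity and hit a given form exactly.

\begin{lem}
\label{lem:steer}
Suppose the segment from $\omega$ to $\omega'$ consists of symplectic forms, and
$x:=[\omega]-[\omega']\in\Gamma(\omega)$. For every $e\in H^2(D;\Z)$ there are
integral classes $v_k$, defined for large~$k$, such that $v_k/k\to-x$ and
\[ P(\omega,e)\prec P(\omega',v_k-y)\;\;\text{for all}\;\;y\in S(\omega').\]
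\end{lem}

\begin{proof}
Write $x=\sum x_ic_i$ as in Lemma~\ref{lem:cone}, and $e=\sum b_ic_i$. Fix a norm
on $H^2(D;\R)$, and a linear map $h$ that assigns to each class a closed
form representing it. For large $k$ put
\[ T=1/k,\qquad k_i=\lceil kx_i+b_i\rceil+2,\qquad v_k=e-\sum k_ic_i.\]
Let $y=\sum_lc_l'$ be a sum of classes of divisors in $(D,\omega')$. Choose distinct
numbers $u_l\in(0,T/2)$, so small that $\sum u_l|c_l'|\leq T$ and
$\sum u_lc_l'=\sum w_ic_i$ with $|w_i|\leq T$. Next, choose pairwise distinct times
$t_{ij}\in(0,5T/k_i)$, $j=1,\ldots,k_i$, with
\[ \sum_jt_{ij}=T(k_i-kx_i-b_i)+w_i.\]
This is possible because the right-hand side lies in $[T,4T]$. With
$t_+=\max(t,0)$, define for $s\in[0,T]$
\begin{align*}
g(s)&=ksx+se-\sum_{i,j}(s-t_{ij})_+\,c_i-\sum_l(s-T+u_l)_+\,c_l'\\
&=s\sum_i(kx_i+b_i-k_i)c_i+\sum_{i,j}\min(s,t_{ij})\,c_i
-\sum_l(s-T+u_l)_+\,c_l'.
\end{align*}
The second line shows that $g(0)=g(T)=0$ and $|g|=O(1/k)$, with a constant
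independent of~$y$. So for large $k$ the path
\[ \omega_s=(1-ks)\,\omega+ks\,\omega'+h(g(s))\]
runs from $\omega$ to $\omega'$ through symplectic forms. By the first line, the
class of $\dot\omega_s$ starts at~$e$, drops by $c_i$ at each time $t_{ij}$, and
drops by $c_l'$ at time $T-u_l$.

Since $t_{ij}=O(1/k^2)$, the form $\omega_{t_{ij}}$ is $O(1/k)$-close to~$\omega$.
Hence the divisor of class $c_i$ is symplectic at that time. The path $\omega_s$ has
a Lipschitz constant that does not depend on the choice of the $u_l$
and~$t_{ij}$. If the $u_l$ were chosen small enough, the divisor of class $c_l'$ is
therefore symplectic at time $T-u_l$. So we have a polygon, and
Lemma~\ref{lem:polygon} applies.
\end{proof}

\begin{prop}
\label{prop:criterion}
(i) Flexibility is invariant under deformation of the symplectic form.

(ii) If in Lemma~\ref{lem:steer} we also have $-x\in\Gamma(\omega')$, then
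$(D,\omega)$ is flexible.
\end{prop}

\begin{proof}
(i) Let $\omega_1,\omega_2$ be any two forms in a small neighbourhood of a given
symplectic form. By Lemma~\ref{lem:cone}, the pair $\omega=\omega_1$,
$\omega'=\omega_2/2$ satisfies the assumptions of Lemma~\ref{lem:steer}. So if
$\omega_2$ is flexible, then so is~$\omega_1$. Thus flexibility is a locally constant
property.

(ii) All assumptions are open, so we may take $[\omega']$ to be rational. Let $e'$
be an integral class represented by $m\omega'$ with $m>0$. Since
$(v_k-e')/k\to-x$, we have $v_k-e'\in S(\omega')$ for large~$k$, and so
$P(\omega,e)\prec P(\omega',e')$. A connection form with $\rmd\alpha=m\omega'$ is a
positive contact form on the latter bundle, and $\omega'=\rmd(\alpha/m)$.
\end{proof}

\subsection{The basic examples}
Let $\omega$ be a K\"ahler form on $(D,J)$, and $\rho$ the real part of a
non-degenerate holomorphic $2$-form. Then $\rho$ is symplectic and
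$\rho(v,Jv)=0$ for all~$v$. For $a\neq0$ the form $a\omega+b\rho$ tames $J$
or~$-J$. So it is symplectic for all $(a,b)\neq(0,0)$, and the segment from $\omega$
to $\omega'=-\omega+\eps\rho$ is symplectic. By Lemma~\ref{lem:cone}, applied to
$\omega$ and to $-\omega$, the class $x=2[\omega]-\eps[\rho]$ satisfies
$x\in\Gamma(\omega)$ and $-x\in\Gamma(\omega')$ for small $\eps>0$. Hence
$(D,\omega)$ is flexible.

\begin{lem}
\label{lem:product}
If some $z\in\Gamma(\omega_X)$ is a sum of products of classes in $H^1(X;\R)$, then
$(X,\omega_X)\times T^4$ is flexible.
\end{lem}

\begin{proof}
Write $\omega_1=\rmd u\wedge\rmd v+\rmd u'\wedge\rmd v'$ for the form on
$T^4=\R^4/\Z^4$, and $\omega=\omega_X+\omega_1$. We claim that
$[\omega_1]\in\Gamma(\omega)$. For smooth maps $f,g\co X\to\R/\Z$ and a large
integer~$m$, the set $\{f+mu=0,\;g+mv=0\}$ is locally a graph of small slope over
the remaining coordinates. It is therefore a divisor, of class
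$[(\rmd f+m\,\rmd u)\wedge(\rmd g+m\,\rmd v)]$. Adding the class obtained from
$(-f,-g)$, we see that
\[ [\rmd f\wedge\rmd g]+m^2[\rmd u\wedge\rmd v]\in K(\omega).\]
Now $-z$ is a positive combination of classes $[\rmd f\wedge\rmd g]$, and
$[\rmd u'\wedge\rmd v']\in K(\omega)$. Thus $b[\omega_1]-z\in K(\omega)$ for some
$b>0$. For small $\delta>0$ we conclude that
\[ (b+\delta)[\omega_1]=\bigl(b[\omega_1]-z\bigr)+
\bigl(z-\delta[\omega_X]\bigr)+\delta[\omega]\in\Gamma(\omega).\]
This proves the claim. Changing the signs of $v$ and $v'$ gives
$-[\omega_1]\in\Gamma(\omega_X-\omega_1)$. With $\rho$ on $T^4$ as above,
Proposition~\ref{prop:criterion} applies to $\omega$ and
$\omega'=\omega_X-\omega_1+\eps\rho$ for small $\eps>0$.
\end{proof}

The choice $z=[\omega_X]$ gives the first case of~(b), and in particular the
flexibility of~$T^{2n}$. Every K\"ahler form on a torus can be deformed to a
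constant one, and then to the standard form in a suitable lattice basis. This
completes~(a).

\subsection{Birational invariance}
By Proposition~\ref{prop:criterion}, the flexibility of a projective manifold does
not depend on the K\"ahler form.

\begin{prop}
\label{prop:birational}
Flexibility is a birational invariant of projective manifolds.
\end{prop}

\begin{proof}
A birational map between projective manifolds is a composition of blow-ups and
blow-downs of projective manifolds along smooth centres~\cite{akmw02}. So let
$\wtD$ be the blow-up of $D$ along~$Z$, with exceptional divisor~$E$. Choose an
ample class $H$ on $D$ such that $A=H-E$ is ample on~$\wtD$, and K\"ahler forms
$\omega_H$ on $D$ and $\omega_A$ on $\wtD$ representing these classes.

For an integer $l>0$, let $X_l$ be the projective completion of the line bundle
$lH$. It contains disjoint copies $D_{\pm}$ of $D$ with normal Chern classes
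$\pm lH$. For small $\delta>0$ the class $H+\delta D_-$ is K\"ahler on~$X_l$, and it
restricts to $H$ on~$D_+$. After a blow-up, it becomes K\"ahler again if we
subtract any sufficiently small multiple of the exceptional divisor.

Suppose $\wtD$ is flexible. Blow up $X_l$ along $Z\subset D_-$. Then
\eqref{eqn:open} shows that $P(D,\omega_H,-lH)$ is good. Given $e$, apply
Lemma~\ref{lem:steer} to $\omega=2\omega_H$ and $\omega'=\omega_H$, and fix~$k$.
For large $l$ we have $v_k+lH\in S(\omega_H)$ by Lemma~\ref{lem:cone}, whence
$P(2\omega_H,e)\prec P(\omega_H,-lH)$. So $D$ is flexible.

Conversely, suppose $D$ is flexible. Put $\omega'=\omega_H+\omega_A$ on~$\wtD$.
For small rational $\eps>0$ the class $A-\eps[\omega']$ is ample, and so lies in
$K(\omega')$ by Bertini's theorem. Thus $A\in\Gamma(\omega')$. Given~$e$, we find as
before an $l$ with $P(2\omega',e)\prec P(\omega',-lA)$. We have to show that
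the last bundle is good.

Blow up $X_l$ along $Z\subset D_+$. The proper transform of $D_+$ is a copy of
$\wtD$ with normal Chern class $lH-E$, disjoint from the flexible divisor~$D_-$.
Cohomologous K\"ahler forms are isotopic. So by \eqref{eqn:open} there is a
$\zeta_0>0$ such that $P(\wtD,\omega'',E-lH)$ is good for every K\"ahler form
$\omega''$ whose class is proportional to $H-\zeta E$ with $0<\zeta<\zeta_0$.

Choose $0<\eta<\min(1,\zeta_0/2)$ and put $T=(1-\eta)/l$. Let $\tau$ be a closed
$(1,1)$-form representing~$E$. For times $t_1<\dots<t_{l-1}<T$ sufficiently close
to~$T$, the forms
\[ \omega_s=\omega_H+(1-ls)\,\omega_A-\sum_j(s-t_j)_+\,\tau,\qquad s\in[0,T],\]
are K\"ahler, and $\eta':=\sum(T-t_j)<\eta$. This is a polygon that turns $l-1$
times at the divisor~$E$. Its velocity starts at $-lA$ and ends at
$-lA-(l-1)E=E-lH$. Since $[\omega_T]=(1+\eta)H-(\eta+\eta')E$, the polygon
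ends at a good bundle.
\end{proof}

This proves~(c). If $X$ is projective with generically finite Albanese map, the
pull-back $z$ of an ample class on the Albanese torus is big, and it is a sum of
products of classes of degree one. By Kodaira's lemma and resolution of
singularities, on some blow-up $X'$ of $X$ we can write $z$ as an ample rational
class $[\omega_{X'}]$ plus a non-negative combination of smooth complex divisors.
Then $z\in\Gamma(\omega_{X'})$. Lemma~\ref{lem:product} and
Proposition~\ref{prop:birational} now give the second case of~(b).

\section{Proof of Theorem~\ref{thm:ex} (d)--(f)}
\subsection{Degenerations}
Recall that the blow-up of a K\"ahler manifold carries a K\"ahler form that agrees
with the given one outside a small neighbourhood of the centre.

Let $F$ be a regular fibre as in~(d), and $D$ the given component of another fibre.
After blow-ups with centres in that fibre we may assume $D$ to be smooth. It is
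flexible by Section~\ref{section:flex}. By \eqref{eqn:open}, the trivial fibration
with fibre $F$ is good, and Lemma~\ref{lem:join} gives $F\sim T^{2n}$.

For (e) we need an irreducible homogeneous polynomial $Q(z_0,\ldots,z_n,t)$ of
degree $m\leq d_n$ whose zero set in $\CP^{n+1}$ is birational to a projective
manifold in~(a). For $n=2$, take a smooth quartic surface. In general, consider
the product of the elliptic curves $y_i^2=x_i^3-x_i$, $i=1,\ldots,n$. Its function
field has degree $2^n$ over $\C(x_1,\ldots,x_n)$. It is generated over that field by
$w=y_1+\dots+y_n$, since $w$ has $2^n$ distinct conjugates. The minimal polynomial
$\prod(w\pm y_1\pm\dots\pm y_n)$ has degree $2^{n-1}$ in $w^2$ and the~$y_i^2$, and
hence degree at most $3\cdot2^{n-1}$ in $w$ and the~$x_i$. Let $Q$ be its
homogenisation.

Now let $F=X\cap\{f=0\}$, with $f$ of degree $d\geq m$. Choose homogeneous
coordinates such that $z_i=Z_i/Z_N$, $i=0,\ldots,n$, are local coordinates on $X$
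centred at some point~$p$. Consider the hypersurface
\[ Z_N^{d-m}\,Q(Z_0,\ldots,Z_n,tZ_N)+t^{m+1}f(Z)=0\]
in $X\times\CP^1$. It has the connected manifold $F$ as a regular fibre over
$t=\infty$. So exactly one of its components $\mathcal{X}$ maps onto~$\CP^1$. Any
other component has the form $X\times\{t\}$ with $t\neq0,\infty$.

The tangent cone of $\mathcal{X}$ at $(p,0)$ is $\{Q=0\}$. Blowing up this point
introduces the reduced Cartier divisor $\{Q=0\}\subset\CP^{n+1}$ into the fibre
over $t=0$, and the blown-up variety is smooth at the general point of that divisor.
Now resolve the remaining singularities, keeping a product K\"ahler form unchanged
near~$F$. This reduces (e) to~(d).

\subsection{Fibred hypersurfaces}
The next lemma adapts the perturbation argument of \cite{geze17}, which in turn
comes from Gompf~\cite{gomp95}.

\begin{lem}
\label{lem:fibred}
Let $Y\subset(F,\omega)$ be a real hypersurface such that $(Y,\omega|_{TY})$ is a
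symplectic fibration $\theta\co Y\to S^1$ with fibre~$G$. If $\rmd\theta$ extends to
a closed $1$-form $\beta$ on~$F$, then $F\sim G\times T^2$.
\end{lem}

\begin{proof}
For small $\eps>0$, the form
$\omega+\rmd u\wedge\rmd v+\eps\beta\wedge\rmd u$ on $F\times T^2$ is symplectic.
The submanifolds $F\times\{(0,1/2)\}$ and $Y\times\{v=0\}$ are disjoint divisors
with trivial normal bundles. By \eqref{eqn:open},
\[ F\sim Y_{\eps}:=\bigl(Y\times S^1,\,
\omega|_{TY}+\eps\,\rmd\theta\wedge\rmd u\bigr).\]
The right-hand side depends only on $Y$ and~$\eps$.

A collar of $Y$ contains a copy of $G$ with trivial normal bundle, disjoint
from~$Y$. Let $F_1$ be the symplectic sum of $F$ and $G\times T^2$ along this copy and
$G\times\{*\}$. It contains both $Y$ and $Y'=G\times\gamma$, where
$\gamma\subset T^2\setminus\{*\}$ is a non-separating circle. The form $\beta$ is
exact near the copy of~$G$. After a modification there, it extends by zero
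over~$F_1$. The same applies to the corresponding form for~$Y'$. So for small $\eps$
we have
\[ F\sim Y_{\eps}\sim F_1\sim Y_{\eps}'.\]
The last manifold is the product of $G$ with a $2$-torus of area~$\eps$. All
symplectic $2$-tori are equivalent by \cite[Theorem~2]{geze17}, and $\sim$ is
preserved under products with a fixed manifold.
\end{proof}

In case~(f), take $Y$ to be the preimage of a non-separating circle of regular
values. Then $F\sim G\times T^2$, where $G$ is a regular fibre. We have
$G\sim T^{2n-2}$ by \cite[Theorem~2]{geze17} if $n=2$, and by induction otherwise.
This completes the proof of Theorem~\ref{thm:ex}.

\section{Proof of Theorem~\ref{thm:five}}
We refer to \cite{wend18} for McDuff's theory of rational and ruled manifolds,
and for the facts about Gromov--Witten invariants in dimension four used below.

The `if' part of (a) is clear from $V\prec P(F,\omega,0)\prec V'$. A ruled manifold
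admits a Lefschetz fibration by symplectic spheres. If the base has positive genus,
Lemma~\ref{lem:fibred} gives $F\sim S^2\times T^2$, where $S^2$ is a sphere of the
ruling. This proves the `if' part of~(b).

For the converse we use only $N_F=N_{F'}$. Given a class $A$ with $c_1(A)\geq2$, let
$n_A$ be the number of $J$-holomorphic spheres in this class through $c_1(A)-1$
generic points, for generic~$J$. These spheres are simple and immersed, and they all
count positively. If some $n_A$ is non-zero, the manifold is rational or ruled. Put
\[ n_c(a)=\sum_{\omega(A)=a,\;c_1(A)=c}n_A.\]
Then $N_F(a,1)=a\,n_2(a)$ and $N_F(a,2)=n_3(a)\int_F\omega^2$. So $N_F$ determines
the function $n_2$ and the support of~$n_3$.

If $F$ is ruled over a surface of positive genus, every spherical class has
intersection number zero with the ruling. By positivity of intersection, the ruling
is the only class with $n_A\neq0$. Hence $n_3=0$, and $n_2$ has total mass~$1$,
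concentrated at the area of the ruling. If $F=S^2\times S^2$, then again $n_3=0$,
and only the two rulings contribute to~$n_2$. So $n_2$ has total mass~$2$ and
records their areas, which determine~$F$. Every other rational manifold is a
blow-up of $\CP^2$ in $r\geq0$ points, and here $n_3\neq0$. It remains to
distinguish these blow-ups from each other.

We can present such a manifold with a line class $H$ of area~$\lambda$ and
exceptional classes $E_i$ of areas $\delta_1\geq\dots\geq\delta_r>0$, such that
$\delta_1+\delta_2+\delta_3\leq\lambda$; here $\delta_i:=0$ for $i>r$.
These numbers determine $F$ up to symplectomorphism \cite{kake17,mcdu98}. For
$A=dH-\sum m_iE_i$, the number $n_A$ depends only on $d$ and the
non-zero~$m_i$, see~\cite{gopa98}.

Suppose $n_A>0$. Positivity of intersection gives $m_i\geq0$, and then $d\geq1$
because $c_1(A)=3d-\sum m_i$ is positive. The adjunction inequality reads
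\[ \sum m_i(m_i-1)\leq(d-1)(d-2).\]
So either $A$ is one of $H$, $H-E_i$, or else all $m_i\leq d-1$. Now observe that
\begin{equation}
\label{eqn:area}
0\leq m_i\leq d-1\;\;\text{and}\;\;\sum m_i=3(d-1)
\quad\Longrightarrow\quad d\lambda-\sum m_i\delta_i\geq\lambda,
\end{equation}
since in this case $\sum m_i\delta_i\leq(d-1)(\delta_1+\delta_2+\delta_3)$. This
applies to $A$ if $c_1(A)=3$. As $n_H=1$, it follows that $\lambda$ is the least
element in the support of~$n_3$. If $c_1(A)=2$ and $m_i>0$, then \eqref{eqn:area}
applies to $A+E_i$, and we get $\omega(A)\geq\lambda-\delta_i$.

Thus, for two such manifolds with $N_F=N_{F'}$ we have $\lambda=\lambda'$. Suppose
$j$ is the first index with $\delta_j\neq\delta_j'$, say $\delta_j>\delta_j'$.
We compare the values of $n_2$ at $a=\lambda-\delta_j$. The classes in the span of
$H,E_1,\ldots,E_{j-1}$ contribute equally for both manifolds. In~$F'$, any other
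class with $c_1=2$ and $n_A>0$ has area at least $\lambda-\delta_j'>a$. In $F$, the
other classes contribute non-negatively, and $H-E_j$ contributes~$1$. This
contradiction shows that $F$ and $F'$ are symplectomorphic.

\section{Proof of Corollary~\ref{cor:hyp}}
We first show that hypersurface fibrations are bounding. In the projective space
$\mathcal{P}$ of all hypersurfaces of degree~$d$, the singular ones form an
irreducible hypersurface~$\Delta$, which is empty for $d=1$. Hence
$H_1(\mathcal{P}\setminus\Delta)$ is a finite cyclic group generated by a meridian,
and every loop is homologous to a non-negative number of positive meridians.
So the given loop bounds a smooth map $u\co\Sigma\to\mathcal{P}$ of a compact,
oriented surface that meets $\Delta$ transversely at smooth points, and is
holomorphic in oriented charts near those points. The manifold
\[ W=\bigl\{(x,z)\in\CP^{n+1}\times\Sigma\co x\in u(z)\bigr\}\]
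is a complex submanifold near the singular fibres, and a bundle with symplectic
fibres elsewhere. The Fubini--Study form plus a large area form on $\Sigma$ is
therefore symplectic on~$W$, and it induces the given $2$-form on the boundary.
The same argument applies to the reversed loop.

Smooth hypersurfaces of the same degree are symplectomorphic by Moser's theorem, so
fibrations of the same degree are cobordant. For $d,d'\geq d_n$ we apply
Theorem~\ref{thm:ex}~(e). Finally, a fibre $F$ of degree $d\leq n+1$ is a Fano
manifold and hence uniruled~\cite{koll96}. By Lemma~\ref{lem:KR} we have
$N_F(a,k)\neq0$ for some $a$ and~$k$. With lines normalised to have area~$1$, this
forces $k+1=(n+2-d)a$. If there is a cobordism to or from a fibration of
degree~$d'$, Theorem~\ref{thm:non-ex} gives the same equation for~$d'$, and so $d=d'$.

\end{document}
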